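\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\epsilon}

\title{Finding the Closest Mixture of Product Distributions\\ using Conditional Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well an arbitrary distribution $\mu$ over $\Sigma^n$ can be approximated by a mixture of $k$ product distributions. Let $d_k(\mu)$ be the variation distance to the closest such mixture. Even deciding whether $d_1(\mu)$ is zero or large takes exponentially many ordinary samples, and the known conditional-sampling testers use a number of queries at least linear in $n$.

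We show that $d_k(\mu)$ can be estimated to within $\pm\eps$ from $2^{\poly(k/\eps)}\cdot\tilde O(\log n+\log\log|\Sigma|)$ conditional samples. The queries are subcube queries, made after the coordinates have been merged into $\poly(k/\eps)$ random groups. For testing independence, the dependence on $1/\eps$ is polynomial. Without merging coordinates, we output a mixture of $k$ products at distance at most $d_k(\mu)+\eps$ from $\mu$, in time $2^{\poly(k/\eps)}\poly(n,|\Sigma|)$.

The main tool is a domination lemma. Apart from a small part of its mass, a nearly optimal mixture is bounded pointwise by a constant times the product of the marginals of $\mu$ on the random groups. The constant does not depend on $n$, $\Sigma$ or $\mu$.
\end{abstract}

\section{Introduction}

\textsc{Testing Independence.} One of the first questions to ask about a joint distribution is whether its coordinates are independent. With ordinary samples this question is out of reach in high dimension: over $\{0,1\}^n$ it takes $\Theta(2^{n/2}/\eps^2)$ samples \cite{ADK15,DK16}.

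Real data are also rarely exactly independent. One then wants to know how far they are from independent, and whether a hidden variable with a few values accounts for the dependence. Both questions are answered by the distance $d_k(\mu)$ from $\mu$ to the mixtures of $k$ product distributions, also called latent class models.

\subsection*{Conditional Sampling}

In the model of Chakraborty et al.\ \cite{CFGM13} and Canonne, Ron and Servedio \cite{CRS15}, an algorithm may name a subset of the domain and receive a sample conditioned on it. Testing whether two distributions on $N$ points are equal then takes about $\log\log N$ queries \cite{FJO15,AFL25}. Kamath and Tzamos \cite{KT19} asked whether, for independence testing, conditional samples make the dependence on the dimension polynomial, or remove it.

\subsubsection*{Joint Distributions: Subcubes and Groups}

Bhattacharyya and Chakraborty \cite{BC18} restricted the conditions to subcubes $A_1\times\dots\times A_n$ of $\Sigma^n$. They tested independence with $\tilde O(n^5\log\log|\Sigma|/\eps^5)$ such queries. Adar, Fischer and Levi \cite{AFL24} gave a tester with $\tilde O(n\log|\Sigma|/\eps^2)$ queries and a lower bound of $\Omega(\sqrt n/\eps^2)$. These testers are not tolerant: they need not accept a distribution that is merely close to a product.

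The lower bound shows that polylogarithmic complexity needs a stronger oracle. We use the oracle of \cite{BC18} on a coarser product structure. The algorithm splits the coordinates into a few groups, treats each group as one variable, and conditions on a subcube in these variables. We call the answers \emph{grouped samples}. They are a special case of general conditional samples.

\subsection{Our Results}

None of the following theorems assumes anything about $\mu$.

\begin{theorem}[Informal]\label{thm:i-est}
The distance $d_k(\mu)$ can be estimated to within $\pm\eps$ using
$2^{\poly(k/\eps)}\cdot\tilde O(\log n+\log\log|\Sigma|)$ grouped samples, with $\poly(k/\eps)$ groups.
\end{theorem}

\begin{theorem}[Informal]\label{thm:i-learn}
Using subcube samples only, one can output a mixture $\pi$ of $k$ product distributions with $d(\mu,\pi)\le d_k(\mu)+\eps$, in time $2^{\poly(k/\eps)}\poly(n,|\Sigma|)$.
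\end{theorem}

\begin{theorem}[Informal]\label{thm:i-test}
Independence can be tested using $\poly(1/\eps)\cdot\tilde O(\log n+\log\log|\Sigma|)$ grouped samples, with two groups.
\end{theorem}

In Theorem~\ref{thm:i-est} the dimension enters only through the cost of estimating single probabilities. If marginal probabilities can be computed exactly, as for hidden Markov models or graphical models of small treewidth, then $2^{\poly(k/\eps)}$ samples and evaluations suffice.

\subsubsection*{Comparison to Previous Results}

Table~\ref{tab} lists the earlier bounds known to us. For independence testing, our dependence on the dimension is exponentially better than that of \cite{BC18,AFL24}, at the price of the stronger oracle. It continues to hold for the fully tolerant problem and for every fixed $k$.

For learning, ordinary samples give time $n^{\poly(k)}$ at constant accuracy when $\mu$ is exactly a mixture of binary products \cite{FOS08}. For a single binary product, robust estimators achieve error $O(\sqrt{d_1\log(1/d_1)})+\eps$ \cite{DKK16}. Liu and Moitra \cite{LM25} learn low-rank distributions, which include exact mixtures, in polynomial time from conditional samples, but their output is not a mixture. Theorem~\ref{thm:i-learn} outputs a mixture and achieves the optimal error up to $\eps$, however large that error is.

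\begin{table}[h]
\centering\footnotesize
\begin{tabular}{|l|l|l|}
\hline
Problem over $\{0,1\}^n$ & Earlier work & This paper\\ \hline
Testing independence & subcube: $\tilde O(n/\eps^2)$ and $\Omega(\sqrt n/\eps^2)$ \cite{AFL24} & grouped: $\poly(1/\eps)\,\tilde O(\log n)$\\ \hline
Estimating $d_k(\mu)$ & ordinary, $k=1$: $\Omega(2^{n/2})$ \cite{ADK15} & grouped: $2^{\poly(k/\eps)}\tilde O(\log n)$\\
 & & subcube: $2^{\poly(k/\eps)}n^2$\\ \hline
Finding the closest mixture & ordinary, if $d_k(\mu)=0$: $(n/\eps)^{\poly(k)}$ \cite{FOS08} & subcube: $2^{\poly(k/\eps)}\poly(n)$\\ \hline
\end{tabular}
\caption{The first two rows count samples. The last row gives running time.}\label{tab}
\end{table}

The closest work is quantum. Harrow and Montanaro \cite{HM13} analysed a two-copy test for product states, and we use the bound of Soleimanifar and Wright \cite{SW22} for it. Theorem~\ref{thm:i-test} is a short consequence of that bound. Bakshi et al.\ \cite{BBK25} learn the closest product state. Bao, Helsen and Nguyen \cite{BHN26} test product states tolerantly by merging the registers into a few random blocks, so random grouping has been used before for a problem of this kind.

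Applied to the vector $\sqrt\mu$, those works concern the Hellinger distance to one product. That quantity does not determine $d_1(\mu)$ to within $\pm\eps$, and the square root of a mixture is not a sum of $k$ product vectors. Theorems~\ref{thm:i-est} and~\ref{thm:i-learn} therefore need a different argument.

\subsubsection*{Overview of Our Technique}

Draw two samples from a distribution and exchange a random subset of their coordinates. A product distribution is unaffected, and by \cite{HM13} a distribution that is barely affected is close to a product. It is therefore enough to find $k$ measures that almost pass this swap test and whose sum overlaps $\mu$ as much as possible.

We search for them by reweighting a reference distribution $q$, which must cover the unknown optimum. The distribution $\mu$ does not serve, since the optimum may put much of its mass outside the support of $\mu$. The product of the $n$ marginals does not serve either. For an equal mixture of two distant products, it is nearly disjoint from both. Our domination lemma shows that the product of the marginals on a bounded number of random groups does serve. The proof combines first-order optimality conditions with the Efron--Stein decomposition.

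Domination bounds the relative entropy between the optimum and $q$ independently of $n$. A boosting process in the style of Trevisan, Tulsiani and Vadhan \cite{TTV09} then ends after boundedly many steps. Each step uses a function that distinguishes the current measure from the optimum. If the overlap is too small, its gradient is such a function, as in \cite{GHK23}. If the swap test fails, such a function can be built from a single point, and domination lets us guess that point by sampling from $q$. Guessing of this kind is familiar from dense optimization problems \cite{AKK99,GGR98}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} defines the oracles and the swap test. Section~\ref{sec:dom} proves the domination lemma. Sections~\ref{sec:est}, \ref{sec:learn} and~\ref{sec:test} prove Theorems~\ref{thm:i-est}, \ref{thm:i-learn} and~\ref{thm:i-test}, respectively. Appendix~\ref{app} constructs the probability estimators.

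\section{Notations and Preliminaries}\label{sec:prelim}

For $U\subseteq[n]$, let $x_U$ be the restriction of $x$ to $U$ and $\mu_U$ the marginal of $\mu$ on $U$. A \emph{measure} $\rho$ is a nonnegative function on a finite set. We write $|\rho|=\sum_x\rho(x)$ and $\langle\rho,T\rangle=\sum_x\rho(x)T(x)$. Put
\[L=\lceil\log_2(2+n\log_2|\Sigma|)\rceil=O(\log n+\log\log|\Sigma|).\]
Running times count arithmetic operations on real numbers.

\medskip
\textsc{Distance and Overlap.} The variation distance is $d(\mu,\nu)=\frac12\|\mu-\nu\|_1$. We let $d_k(\mu)$ be its minimum over all mixtures $\nu$ of at most $k$ product distributions. The \emph{overlap} of two measures is
\[\ov(\mu,\rho)=\sum_x\min\{\mu(x),\rho(x)\}.\]
For distributions it equals $1-d(\mu,\rho)$. It is symmetric and monotone, and replacing $\rho$ by $\rho'$ lowers it by at most $\sum_x(\rho(x)-\rho'(x))_+$. In particular, if $|\rho|\le1$ and $\rho$ is a sum of $k$ multiples of product distributions, then $\ov(\mu,\rho)\le1-d_k(\mu)$.

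\medskip
\textsc{Labelled Measures and Swaps.} A \emph{labelled measure} is a measure $P$ on $[k]\times\Sigma^n$. Write $P_j=P(j,\cdot)$ and $\bar P=\sum_jP_j$. For $A\subseteq[n]$, let $\sigma_A$ act on pairs $((j,x),(j',x'))$ by exchanging $x_A$ and $x'_A$ if $j=j'$, and as the identity otherwise. The \emph{swap defect} is
\[\sw(P)=\tfrac12\,\E_A\,\|P\otimes P-(P\otimes P)\circ\sigma_A\|_1,\]
where $A$ is a uniformly random subset of $[n]$. A distribution on $\Sigma^n$ is treated as having one label. Thus $\sw(P)=\sum_j|P_j|^2\,\sw(P_j/|P_j|)$, with zero components omitted.

We use the following bound on the product test of \cite{HM13}.

\begin{lemma}[\cite{SW22}]\label{lem:sw}
Let $\psi$ be a unit vector in $(\mathbb C^\Sigma)^{\otimes n}$, and let $\omega$ be the maximum of $|\langle\psi,\phi\rangle|^2$ over product unit vectors $\phi$. Let $W_i$ exchange the $i$th factors of two copies. Then
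\[\Big\langle\psi\otimes\psi,\ \prod_{i=1}^n\frac{I+W_i}2\,(\psi\otimes\psi)\Big\rangle\le\frac23+\frac{\omega^2}3 .\]
\end{lemma}

\begin{lemma}\label{lem:sound}
Every distribution $\nu$ on $\Sigma^n$ satisfies $d_1(\nu)\le\sqrt{3\,\sw(\nu)}$. Consequently, every labelled measure $P$ satisfies
\[\ov(\mu,\bar P)\le1-d_k(\mu)+\sqrt{3k\,\sw(P)}+(|P|-1)_+ .\]
\end{lemma}
\begin{proof}
Take $\psi=\sqrt\nu$. The left side in Lemma~\ref{lem:sw} is the average over $A$ of the Bhattacharyya coefficient of $\nu\otimes\nu$ and its image under $\sigma_A$. It is therefore at least $1-\sw(\nu)$, and so $1-\omega\le1-\omega^2\le3\,\sw(\nu)$. Since $\psi\ge0$, an optimal $\phi$ may be taken nonnegative. Then $\phi^2$ is a product distribution and $d(\nu,\phi^2)\le\sqrt{1-\langle\psi,\phi\rangle^2}=\sqrt{1-\omega}$.

For the second statement, replace each $P_j$ by $|P_j|$ times the product closest to $P_j/|P_j|$. By the first statement and Cauchy--Schwarz, the overlap drops by at most $\sqrt{3k\,\sw(P)}$. Scaling the total mass down to at most $1$ costs at most $(|P|-1)_+$.
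\end{proof}

\subsubsection*{The Conditioning Models}

The \emph{subcube oracle} takes $A_1,\dots,A_n\subseteq\Sigma$ and returns a sample of $\mu$ conditioned on $A_1\times\dots\times A_n$. The \emph{grouped oracle with $R$ groups} takes a partition $U_1,\dots,U_R$ of $[n]$, with empty parts allowed, and sets $A_r\subseteq\Sigma^{U_r}$. It returns a sample conditioned on $A_1\times\dots\times A_R$. On a condition of probability zero, either oracle may answer arbitrarily.

\begin{definition}
A \emph{$\delta$-estimator} for a distribution $\pi$ is a randomized procedure with the following property. There is a set of \emph{light} points of total $\pi$-mass at most $\delta$. For every input $x$, with probability at least $1-\delta$, either the output lies in $(1\pm\delta)\pi(x)$, or $x$ is light and the output is $0$.
\end{definition}

\begin{lemma}\label{lem:mass}
Let $U_1,\dots,U_R$ partition $[n]$. There are $\delta$-estimators for $\mu$ and for each $\mu_{U_r}$ that use
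\begin{enumerate}
\item[(a)] $\poly(R/\delta)\,L\log L$ grouped samples with these groups; or
\item[(b)] $O(n^2|\Sigma|/\delta^5)$ subcube samples and $\poly(n,|\Sigma|,1/\delta)$ time.
\end{enumerate}
\end{lemma}

Estimators of both kinds are known. See \cite{AFL25} for (a), and \cite{JVV86,KMP25} for (b). Appendix~\ref{app} proves the form stated here.

\section{Domination by Group Marginals}\label{sec:dom}

A \emph{random grouping} puts each coordinate independently into one of $R$ groups $U_1,\dots,U_R$, chosen uniformly. Its \emph{reference distribution} is
\[q=\mu_{U_1}\otimes\dots\otimes\mu_{U_R}.\]
A sample from $q$ can be assembled from $R$ ordinary samples of $\mu$.

\begin{lemma}[Domination Lemma]\label{lem:dom}
Let $0<\gamma\le1/10$, $R=\lceil10/\gamma^3\rceil$ and $D=(2k/\gamma^2)^R$. For every $\mu$ there is a labelled measure $P^*$ such that:
\begin{enumerate}
\item $|P^*|\le1$, and each $P^*_j$ is a multiple of a product distribution;
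\item $\ov(\mu,\bar P^*)\ge1-d_k(\mu)-3\gamma$;
\item with probability at least $9/10$ over the random grouping, the pairs $(j,x)$ with $P^*(j,x)>Dq(x)$ have $P^*$-mass at most $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(z)=\int_0^z\min\{1,(1-s)_+/\gamma\}\,ds$. This function is continuously differentiable, its derivative lies in $[0,1]$ and vanishes on $[1,\infty)$, and
\[\min\{1,z\}-\gamma\le\varphi(z)\le\min\{1,z\}.\]
Consider the measures $\rho=\sum_{j\le k}\lambda_j\nu_j$ in which the $\nu_j$ are product distributions, $\lambda_j\ge0$ and $\sum_j\lambda_j\le1$. By compactness we may choose one that maximizes
\[\Phi(\rho)=\sum_{x:\mu(x)>0}\mu(x)\,\varphi\Big(\frac{\rho(x)}{\mu(x)}\Big)-\gamma|\rho| .\]
Comparison with the mixture closest to $\mu$ gives $\ov(\mu,\rho)\ge\Phi(\rho)\ge1-d_k(\mu)-2\gamma$. Set $P^*_j=\lambda_j\nu_j$ if $\lambda_j\ge\gamma/k$, and $P^*_j=0$ otherwise. This removes mass at most $\gamma$, so the first two statements hold.

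Define $e(x)=\varphi'(\rho(x)/\mu(x))$ if $\mu(x)>0$, and $e(x)=0$ otherwise. The derivative of $\Phi$ at $\rho$ in a direction $g$ is $\sum_x(e(x)-\gamma)g(x)$. Fix $j$ with $\lambda_j\ge\gamma/k$, and let $\Lambda=\E_{\nu_j}e$. We record three facts.
\begin{itemize}
\item[(i)] $\lambda_j\nu_j(x)e(x)\le\mu(x)$ for all $x$. Indeed, $e\le1$, and $e(x)=0$ whenever $\rho(x)\ge\mu(x)$.
\item[(ii)] $\Lambda\ge\gamma$. Otherwise decreasing $\lambda_j$ would increase $\Phi$.
\item[(iii)] $\E_{\nu_j}[e\mid x_i]=\Lambda$ almost surely, for every $i$. We can move mass in either direction between two symbols in the support of the $i$th factor of $\nu_j$. The derivative must vanish, so the conditional expectation is the same at both symbols.
\end{itemize}

Let $e=\sum_{S\subseteq[n]}e_S$ be the Efron--Stein decomposition under $\nu_j$ (see \cite{OD14}). Its terms are orthogonal in $L^2(\nu_j)$, and $\E_{\nu_j}[e\mid x_U]=\sum_{S\subseteq U}e_S$. By (iii), $e_S=0$ when $|S|=1$. A set with at least two elements lies inside a single group with probability at most $1/R$. Hence, averaging over the grouping,
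\[\E\sum_{r=1}^R\mathrm{Var}_{\nu_j}\big(\E_{\nu_j}[e\mid x_{U_r}]\big)\le\frac1R\sum_{|S|\ge2}\|e_S\|_2^2\le\frac1{4R}.\]
Call $x$ \emph{bad} for $j$ if $\E_{\nu_j}[e\mid x_{U_r}]<\gamma/2$ for some $r$. By (ii) and Chebyshev's inequality, the expected $\nu_j$-mass of the bad points is at most $1/(R\gamma^2)\le\gamma/10$.

Suppose that $\nu_j(x)>0$ and $x$ is not bad. Summing (i) over the coordinates outside $U_r$ gives
\[\lambda_j\,(\nu_j)_{U_r}(x_{U_r})\;\E_{\nu_j}[e\mid x_{U_r}]\le\mu_{U_r}(x_{U_r}).\]
Therefore $(\nu_j)_{U_r}(x_{U_r})\le(2k/\gamma^2)\,\mu_{U_r}(x_{U_r})$ for each $r$. Since $\nu_j$ is a product, multiplying these inequalities yields $P^*(j,x)\le\nu_j(x)\le Dq(x)$.

The pairs that violate this bound thus have expected $P^*$-mass at most $\sum_j\lambda_j\gamma/10\le\gamma/10$. Markov's inequality gives the third statement.
\end{proof}

\section{Estimating the Distance to Mixtures}\label{sec:est}

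Fix $0<\gamma\le1/10$ and take $R,D$ from Lemma~\ref{lem:dom}. Set
\[\eta=\frac\gamma4,\qquad N=\Big\lceil\frac{8(1+\ln(4kD))}{\gamma^2}\Big\rceil+1,\qquad H=e^{\eta N},\qquad p=\frac{\gamma}{3(H+kD)} .\]
Then $N=\poly(k/\gamma)$, while $H$ and $p^{-N}$ are at most $2^{\poly(k/\gamma)}$.

The algorithm keeps tables $\tilde\mu,\tilde\mu_{U_1},\dots,\tilde\mu_{U_R}$. The first time an entry is needed, it is filled by one run of a $\delta$-estimator, and it is never changed afterwards. Let $\tilde q(x)=\prod_r\tilde\mu_{U_r}(x_{U_r})$. We choose $\delta$ so that
\begin{equation}\label{eq:delta}
\delta':=4R\delta\le\frac\gamma{6H^2+2kD}\qquad\text{and}\qquad\delta\le\frac1{100M},
\end{equation}
where $M$ bounds the number of entries consulted. The bound $M$ will not depend on $\delta$.

For a labelled measure $P$, a set $A\subseteq[n]$ and $z,z'\in[k]\times\Sigma^n$, define
\[S_A(z,z')=\mathrm{sign}\big((P\otimes P)(z,z')-(P\otimes P)(\sigma_A(z,z'))\big),\]
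with $\mathrm{sign}(0)=0$. This function is symmetric in $z,z'$ and changes sign under the involution $\sigma_A$. It follows that
\begin{equation}\label{eq:sw}
\sw(P)=\E_A\langle P\otimes P,S_A\rangle .
\end{equation}

\medskip\hrule\smallskip
\noindent\textbf{Algorithm 1: The Search for a Nearly Optimal Mixture}
\smallskip\hrule
\begin{enumerate}
\item Draw a random grouping with $R$ groups.
\item Perform $\lceil3p^{-N}\rceil$ independent runs. Each run starts from $P^0(j,x)=\tilde q(x)/(2k)$ and makes $N$ updates $P\leftarrow P\,e^{\eta T}$. At each update, $T$ is one of the following, each type having probability $1/3$:
\begin{itemize}
\item \emph{mass:} $T\equiv-1$;
\item \emph{overlap:} $T(j,x)=1$ if $\bar P(x)<\tilde\mu(x)$, and $T(j,x)=0$ otherwise;
\item \emph{swap:} $T(z)=-S_A(z,z')$, where $A$ is uniform, and $z'=(j',x')$ has $j'$ uniform and $x'\sim q$.
\end{itemize}
Every measure that occurs is a \emph{candidate}. It is stored as its list of random choices.
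\item For each candidate $P$, estimate $|P|$, $\sw(P)$ and $\ov(\tilde\mu,\bar P)$ to within $\pm\gamma$.
\item Discard the candidates with estimated mass above $1+2\gamma$ or estimated swap defect above $11\gamma$. Return a remaining candidate $P$ with the largest estimated overlap, together with this estimate $\hat o$.
\end{enumerate}
\hrule\medskip

\begin{theorem}\label{thm:search}
Algorithm 1 uses $2^{\poly(k/\gamma)}$ ordinary samples and table entries. With probability at least $0.8$ its output satisfies
\[|P|\le1+3\gamma,\qquad\sw(P)\le12\gamma,\qquad\hat o\ge1-d_k(\mu)-8\gamma,\qquad|\hat o-\ov(\mu,\bar P)|\le2\gamma .\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:search}}

Imagine that all table entries are generated in advance, and that every failed run of an estimator is replaced by the true probability. Each newly consulted entry fails with probability at most $\delta$. By \eqref{eq:delta}, the real algorithm therefore behaves like this ideal one except with probability $1/100$.

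From now on we fix the ideal tables. A table $\tilde\pi$ for $\pi$ satisfies $\tilde\pi\le(1+\delta)\pi$ and $\|\tilde\pi-\pi\|_1\le2\delta$. Since $(1+\delta)^R\le2$, this gives
\begin{equation}\label{eq:tables}
\tilde q\le2q,\qquad\|\tilde q-q\|_1\le\delta',\qquad\|\tilde\mu-\mu\|_1\le\delta' .
\end{equation}

\subsubsection{Sample Complexity of Algorithm 1}

Every candidate has the form
\[P(j,x)=h(j,x)\,\frac{\tilde q(x)}{2k},\qquad H^{-1}\le h\le H .\]
To evaluate an updated measure at $x$, for all labels, we need $\tilde\mu(x)$ and the previous measure at no more than four points: $x$, $x'$ and their two hybrids. One evaluation of $P$ or $h$ therefore consults $O(R\,4^N)$ entries.

Put $\bar h=\sum_jh(j,\cdot)/(2k)$. Then
\[|P|=\langle\tilde q,\bar h\rangle,\qquad\ov(\tilde\mu,\bar P)=\langle\tilde q,\min\{\tilde\mu/\tilde q,\bar h\}\rangle,\]
where the second integrand is taken to be $0$ if $\tilde q=0$. By \eqref{eq:sw}, $\sw(P)$ is an average over $A$ of a similar integral against $\tilde q\otimes\tilde q$. All the integrands can be evaluated, and all are bounded by $H^2$ in absolute value.

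By \eqref{eq:delta} and \eqref{eq:tables}, replacing $\tilde q$ by $q$ as the integrating measure changes each quantity by at most $3H^2\delta'\le\gamma/2$. By Hoeffding's inequality, $2^{\poly(k/\gamma)}$ samples from $q$ make all the estimates in Step 3 accurate except with probability $1/100$. Thus $M$ and $1/\delta$ may both be taken to be $2^{\poly(k/\gamma)}$.

\subsubsection{Correctness of Algorithm 1}

Assume that the grouping satisfies the third statement of Lemma~\ref{lem:dom}. Let $Q$ be the restriction of $P^*$ to the pairs $(j,x)$ with $P^*(j,x)\le Dq(x)$ and $\tilde q(x)\ge q(x)/2$. By \eqref{eq:tables}, the set $\{\tilde q<q/2\}$ has $q$-mass at most $2\delta'$. Hence
\begin{equation}\label{eq:Q}
\|P^*-Q\|_1\le\gamma+2kD\delta'\le2\gamma,\qquad Q(j,x)\le Dq(x),\qquad Q\le4kD\,P^0 .
\end{equation}
Call a candidate $P$ \emph{good} if
\[|P|\le1+\gamma,\qquad\ov(\tilde\mu,\bar P)\ge\ov(\tilde\mu,\bar Q)-\gamma,\qquad\sw(P)\le10\gamma .\]
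Call an update \emph{useful} if $\langle Q-P,T\rangle\ge\gamma$ and the updated measure has mass at most $2$.

\begin{claim}\label{cl:useful}
If a candidate $P$ has $|P|\le2$ and is not good, then the next update is useful with probability at least $p$.
\end{claim}
\begin{proof}
If $|P|>1+\gamma$, the mass update is useful, because $|Q|\le1$. So assume $|P|\le1+\gamma$. Every update then leaves mass at most $(1+\gamma)e^\eta\le2$.

Suppose the overlap condition fails. For nonnegative $a,b,m$,
\[\min\{m,b\}\le\min\{m,a\}+\mathbf 1[a<m]\,(b-a).\]
Apply this with $m=\tilde\mu(x)$, $a=\bar P(x)$ and $b=\bar Q(x)$, and sum over $x$. The overlap update then has $\langle Q-P,T\rangle\ge\ov(\tilde\mu,\bar Q)-\ov(\tilde\mu,\bar P)>\gamma$.

Finally, suppose $\sw(P)>10\gamma$. The measure $P^*\otimes P^*$ is invariant under every $\sigma_A$, so $\langle P^*\otimes P^*,S_A\rangle=0$. By \eqref{eq:Q}, $|\langle Q\otimes Q,S_A\rangle|\le4\gamma$. Put $a(A,z')=\langle P-Q,S_A(\cdot,z')\rangle$. This is the value of $\langle Q-P,T\rangle$ for the swap update with choices $A,z'$. The symmetry of $S_A$ and \eqref{eq:sw} give
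\[\E_A\sum_{z'}(P+Q)(z')\,a(A,z')=\E_A\langle P\otimes P-Q\otimes Q,S_A\rangle>6\gamma .\]
Both $|P+Q|$ and $a(A,z')$ are at most $3$. So the pairs $(A,z')$ with $a(A,z')\ge\gamma$ have weight at least $\gamma$, when $A$ is uniform and $z'$ is weighted by $P+Q$.

By \eqref{eq:tables} and \eqref{eq:Q}, $(P+Q)(j,x)\le(H+kD)\,q(x)/k$. The swap update therefore draws such a pair with probability at least $\gamma/(H+kD)=3p$.
\end{proof}

\textsc{Completeness.} We show that some candidate is good. Consider the potential
\[\Gamma(P)=\sum_z\Big(Q(z)\ln\frac{Q(z)}{P(z)}-Q(z)+P(z)\Big),\]
with the logarithmic term taken as $0$ where $Q(z)=0$. Each summand is nonnegative. By \eqref{eq:Q} and $|P^0|\le1$, we have $\Gamma(P^0)\le1+\ln(4kD)$. If $|P|\le2$, a useful update changes the potential by
\[-\eta\langle Q,T\rangle+\langle P,e^{\eta T}-1\rangle\le-\eta\langle Q-P,T\rangle+\eta^2|P|\le-\frac{\gamma^2}8 .\]
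So a run cannot consist of $N$ useful updates.

By Claim~\ref{cl:useful}, with probability at least $p^N$ a run makes only useful updates until it meets a good candidate or ends. Such a run must meet a good candidate. Thus some run contains one, except with probability $e^{-3}$.

A good candidate survives Step 4. Using \eqref{eq:tables}, \eqref{eq:Q} and Lemma~\ref{lem:dom}, we obtain
\[\hat o\ge\ov(\tilde\mu,\bar Q)-2\gamma\ge\ov(\mu,\bar P^*)-5\gamma\ge1-d_k(\mu)-8\gamma .\]

\textsc{Soundness.} The other three inequalities hold for every candidate that survives Step 4. They follow from the accuracy of Step 3 and from $\|\tilde\mu-\mu\|_1\le\gamma$.

The total failure probability is at most $0.1+0.01+0.01+e^{-3}<0.2$. \qed

\subsection{The Distance Estimator}

\begin{theorem}\label{thm:est}
For every $k\ge1$ and $0<\eps<1$, one can estimate $d_k(\mu)$ to within $\pm\eps$, with probability at least $2/3$, using any one of the following:
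\begin{enumerate}
\item $2^{\poly(k/\eps)}L\log L$ grouped samples, with one random grouping into $O(k^3/\eps^6)$ groups;
\item $2^{\poly(k/\eps)}n^2|\Sigma|$ subcube samples;
\item $2^{\poly(k/\eps)}$ ordinary samples and exact evaluations of marginal probabilities $\mu_U(x_U)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Run Algorithm 1 with $\gamma=\eps^2/(144k)$ and output $1-\hat o$. By Theorem~\ref{thm:search} and Lemma~\ref{lem:sound},
\[-8\gamma\le\hat o-(1-d_k(\mu))\le6\sqrt{k\gamma}+5\gamma .\]
Both bounds are at most $12\sqrt{k\gamma}=\eps$ in absolute value. Fill the tables using Lemma~\ref{lem:mass}(a), Lemma~\ref{lem:mass}(b), or the exact values, respectively.
\end{proof}

\section{Learning the Closest Mixture}\label{sec:learn}

Algorithm 1 returns measures that are close to products and can be evaluated at any point. It remains to write these products down. Taking marginals is not enough, because a small amount of outlying mass can move all $n$ marginals at once. We use local improvement instead, in the spirit of \cite{BBK25}.

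\begin{lemma}\label{lem:round}
Let $\tau,\xi\in(0,1)$ satisfy $\zeta:=\sqrt{4\tau/\xi}\le1/100$, and let $d_1(\nu)\le\tau$. Suppose we have one sample from $\nu$ and can evaluate a function $w$ proportional to $\nu$. Then in time $\poly(n,|\Sigma|,1/\zeta,1/\xi)$, with probability at least $1-2\xi$, we can output a product distribution $\pi$ with $d(\nu,\pi)\le4\zeta$.
\end{lemma}
\begin{proof}
Let $\pi^*$ be a product with $d(\nu,\pi^*)\le\tau$, and let $y$ be the given sample. Define
\[M_i=\frac{1}{\nu(y_{>i})}\sum_{x\in\Sigma^i}|\nu(x,y_{>i})-\pi^*(x,y_{>i})| ,\]
where $\nu(y_{>i})$ is the probability of the suffix $y_{>i}$. As the coordinates of $y$ are revealed from last to first, $M_n,M_{n-1},\dots$ is a nonnegative supermartingale with $M_n\le2\tau$. By the maximal inequality, all $M_i$ are at most $2\tau/\xi$ except with probability $\xi$.

On this event, $\nu(\cdot\mid y_{>i})$ is within variation distance $M_i\le2\tau/\xi$ of $\pi^*_{[i]}$. The unit vectors $\psi^i=\sqrt{\nu(\cdot\mid y_{>i})}$ and $\chi^i=\sqrt{\pi^*_{[i]}}$ therefore satisfy $\|\psi^i-\chi^i\|_2\le\zeta$ for every $i$.

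The algorithm has stages $i=1,\dots,n$. Stage $i$ ends with a nonnegative product unit vector $\phi=\phi_1\otimes\dots\otimes\phi_i$ such that $\|\phi-\chi^i\|_2\le3\zeta$. Within stage $i$, for $t\le i$, let $\phi_{-t}$ be the product of the factors other than $\phi_t$, and define
\[v_t(a)=\sum_{x}\psi^i(a,x)\,\phi_{-t}(x)\quad(a\in\Sigma),\qquad u_t=\frac{v_t}{\|v_t\|_2}.\]
Here $a$ occupies coordinate $t$. Note that $\langle\phi,\psi^i\rangle=\langle\phi_t,v_t\rangle$ and $\|v_t\|_2\le1$.

For $x\sim\phi_{-t}^2$, the vector $\psi^i(\cdot,x)/\phi_{-t}(x)$ has mean $v_t$ and expected squared norm at most $1$. We can compute it from $w$ up to a fixed positive factor. Put $\beta=\zeta/\sqrt n$. Whenever $\|v_t\|_2\ge1/2$, averaging polynomially many such vectors and normalizing gives a nonnegative unit vector $\hat u_t$ with $\|\hat u_t-u_t\|_2\le\beta/10$. By Markov's inequality, we can make all the estimates below this accurate except with total probability $\xi$.

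Stage $i$ first sets $\phi_i=\hat u_i$. Then, while some $t$ has $\|\hat u_t-\phi_t\|_2>\beta$, it replaces $\phi_t$ by $\hat u_t$ and recomputes the estimates. It makes at most $1/\beta^2$ replacements.

Write $\chi^i=\chi_1\otimes\dots\otimes\chi_i$. The guarantee of the previous stage gives
\[\|v_i\|_2\ge\langle\phi_{-i}\otimes\chi_i,\psi^i\rangle\ge1-4\zeta .\]
After the first assignment we thus have $\langle\phi,\psi^i\rangle\ge0.9$. Each replacement increases this inner product by
\[\tfrac12\|v_t\|_2\big(\|\phi_t-u_t\|_2^2-\|\hat u_t-u_t\|_2^2\big)\ge\beta^2/3 .\]
So the stage ends before its limit is reached, with $\|\phi_t-u_t\|_2\le1.1\beta$ for all $t$.

Let $\Pi$ be the orthogonal projection onto $\bigoplus_t\phi_t^\perp\otimes\phi_{-t}$. The component of $v_t$ orthogonal to $\phi_t$ has norm at most $1.1\beta$. Hence $\|\Pi\psi^i\|_2\le1.1\zeta$ and $\|\Pi\chi^i\|_2\le2.1\zeta$. Put $c_t=\langle\phi_t,\chi_t\rangle$ and $c=\prod_tc_t$, so that $c\ge0.9-\zeta\ge0.89$. Then
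\[\|\Pi\chi^i\|_2^2=\sum_t(1-c_t^2)\prod_{s\ne t}c_s^2\ge c^2\sum_t(1-c_t^2)\ge c^2(1-c^2).\]
It follows that $1-c^2\le6\zeta^2$, and so $\|\phi-\chi^i\|_2^2=2(1-c)\le9\zeta^2$, as required.

After stage $n$, output $\pi=\phi^2$. We have $d(\nu,\pi)\le\|\psi^n-\phi\|_2\le4\zeta$.
\end{proof}

\begin{theorem}\label{thm:learn}
There is an algorithm with subcube access to $\mu$ that runs in time $2^{\poly(k/\eps)}\poly(n,|\Sigma|)$. With probability at least $2/3$, it outputs the weights and marginals of a mixture $\pi$ of at most $k$ product distributions with $d(\mu,\pi)\le d_k(\mu)+\eps$.
\end{theorem}
\begin{proof}
Run Algorithm 1 with $\gamma=c_0\eps^6/k^4$, where $c_0$ is a small absolute constant, and fill the tables by Lemma~\ref{lem:mass}(b). Let $M$ in \eqref{eq:delta} also count the entries consulted below. Then $M$ and $1/\delta$ are at most $2^{\poly(k/\eps)}\poly(n,|\Sigma|)$. Assume the conclusion of Theorem~\ref{thm:search}, so that $\ov(\mu,\bar P)\ge1-d_k(\mu)-10\gamma$.

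As in Step 3, compute estimates $\hat\lambda_j=|P_j|\pm\gamma$. Keep the labels with $\hat\lambda_j\ge\eps/(10k)$. For a kept label, $|P_j|\ge\eps/(20k)$. By Lemma~\ref{lem:sound}, the distribution $\nu_j=P_j/|P_j|$ satisfies
\[d_1(\nu_j)\le\frac{\sqrt{36\gamma}}{|P_j|}\le\tau:=\frac{120k\sqrt\gamma}\eps .\]

To sample from $\nu_j$, draw $x\sim q$ and accept it with probability $h(j,x)/H$. Each trial succeeds with probability at least $H^{-2}$, and we allow $O(kH^2)$ trials. The accepted point has law proportional to $h(j,\cdot)q$. By \eqref{eq:delta} and \eqref{eq:tables}, this law is within distance $H\delta'/(2k|P_j|)\le1/(100k)$ of $\nu_j$.

Apply Lemma~\ref{lem:round} with $w=P_j$ and $\xi=1/(100k)$. If $c_0$ is small enough, then $\zeta\le\eps/100$. We obtain products $\pi_j$ with $d(\nu_j,\pi_j)\le\eps/25$. The steps after Algorithm 1 fail with total probability at most $0.1$.

Output $\sum_j\hat\lambda_j\pi_j$, summed over the kept labels and normalized. If no label is kept, output any product. Relative to $\bar P$, the overlap loses at most $\eps/10$ from the discarded labels, $|P|\eps/25$ from the rounding, and $O(k\gamma)$ from the estimated weights and the normalization. Together with the initial $10\gamma$, this is less than $\eps$.
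\end{proof}

\section{Testing Independence of Marginals}\label{sec:test}

To distinguish $d_1(\mu)=0$ from $d_1(\mu)\ge\eps$, no search is needed.

\begin{theorem}\label{thm:test}
There is a tester that uses $\poly(1/\eps)\,L\log L$ grouped samples with two groups. It accepts product distributions, and rejects distributions with $d_1(\mu)\ge\eps$, each with probability at least $2/3$.
\end{theorem}
\begin{proof}
Put $\gamma=\eps^2/24$ and $\delta=\gamma/200$. In each of $\lceil4/\gamma\rceil$ rounds, draw a uniform set $A\subseteq[n]$ and a sample $x\sim\mu$. Let $q_A=\mu_A\otimes\mu_{[n]\setminus A}$. Estimate $f=\mu(x)/q_A(x)$ using three $\delta$-estimators from Lemma~\ref{lem:mass}(a). Reject if all three outputs are positive and the resulting estimate exceeds $1+\gamma/2$. Accept if no round rejects.

Except with probability $6\delta$, the estimate in a given round lies between $(1-3\delta)f$ and $(1+6\delta)f$. If $\mu$ is a product, then $f=1$, so the tester rejects with probability at most $6\delta\lceil4/\gamma\rceil\le0.15$.

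Suppose that $d_1(\mu)\ge\eps$. Lemma~\ref{lem:sound} gives $\sw(\mu)\ge\eps^2/3$. Since $q_A\otimes q_A$ is invariant under $\sigma_A$, the triangle inequality gives $\sw(\mu)\le4\,\E_Ad(\mu,q_A)$. Hence
\[2\gamma\le\E_Ad(\mu,q_A)=\E_{A,x}(1-1/f)_+\le\gamma+\Pr[f>1+\gamma].\]
Each round thus rejects with probability at least $\gamma-6\delta=0.97\gamma$, and the tester accepts with probability at most $e^{-3.8}$.
\end{proof}

\section{Conclusion}

For fixed $k$ and $\eps$, estimating the distance to mixtures of $k$ products reduces to a constant number of samples and probability estimates. With grouped samples this gives a nearly logarithmic dependence on the dimension. With subcube samples it gives a polynomial-time algorithm for finding a nearly closest mixture.

Two questions remain open. We have no lower bound showing that the factor $\log n$ is necessary, so the question of \cite{KT19} whether the dimension can be removed altogether is not settled. We also do not know whether the exponential dependence on $k/\eps$ in Theorems~\ref{thm:est} and~\ref{thm:learn} can be avoided.

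\appendix
\section{Probability Estimators with Simple Proofs}\label{app}

We may assume throughout that $\delta\le1/2$.

\subsection{Proof of Lemma~\ref{lem:mass}(a)}

First let $\pi$ be a distribution on $m\le|\Sigma|^n$ points, and suppose we may condition on arbitrary subsets. The procedure is a simplified form of the one in \cite{AFL25}, with weaker parameters.

Call $x$ light if $\pi(\{y:\pi(y)\le\pi(x)\})<\delta$. The light points have total mass less than $\delta$. Fix an input $x$ and write $b=\pi(x)$. Say that $y\ne x$ \emph{loses} if a query to $\{x,y\}$ returns $x$. Put
\[v(y)=\frac{b\,\pi(y)}{b+\pi(y)}\le b,\qquad\tau=\sum_{y\ne x}v(y),\]
with $v(y)=0$ if $\pi(y)=0$. Then $\tau$ is the probability that a sample differs from $x$ and loses. If $x$ is not light, then $\tau\ge(\delta-b)/2$.

Use $\poly(1/\delta)$ queries to obtain estimates $\tilde b,\tilde\tau$ with additive error at most $\delta^3/1000$. If $\tilde b\ge\delta^2/100$, output $\tilde b$. Otherwise, if $\tilde\tau<\delta/3$, then $x$ is light and we output $0$. In the remaining case,
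\[\tau\ge0.33\,\delta,\qquad30/\delta\le\tau/b\le m .\]

For $0<\alpha\le1$ we build a coin as follows. Form a set $S$ by including each $y\ne x$ independently with probability $\alpha$. Repeatedly sample $y$ from $\pi$ conditioned on $S\cup\{x\}$. Return $1$ if $y=x$, return $0$ if $y$ loses, and continue otherwise. The coin returns $1$ with probability
\[g=\E\frac b{b+v(S)},\qquad\text{where }v(S)=\sum_{y\in S}v(y).\]
Put $z=\alpha\tau/b$. Jensen's inequality gives $g\ge1/(1+z)$. In the other direction, summing over the $y$ with $v(y)>0$,
\[1\ge\E\sum_{y\in S}\frac{v(y)}{v(S)}=\sum_y\alpha v(y)\,\E\frac1{v(y)+v(S\setminus\{y\})}\ge\alpha\tau\,\E\frac1{b+v(S)}=zg .\]
Similarly, the expected number of rounds is
\[\E\frac{b+\pi(S)}{b+v(S)}\le1+\sum_y\alpha\pi(y)\,\E\frac1{b+v(S)}\le1+\frac{\alpha g}b\le1+\frac1\tau=O(1/\delta).\]

Let $Z=10/\delta$, and consider $\alpha=2^{-s}$ for $0\le s\le\lceil\log_2m\rceil$. At the first value of $s$ we have $z\ge Z$, and at the last we have $z\le1$. For any $s$, estimate $g$ to within $1/(20Z)$. An estimate of at most $1/(2Z)$ implies $z\ge Z$, and a larger estimate implies $z\le3Z$. Binary search therefore finds an $\alpha$ with $Z\le z\le6Z$ in $O(L)$ steps.

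For this $\alpha$, the quantity $\alpha\tau g=b\,zg$ lies in $[(1-1/Z)b,\,b]$. Compute an estimate $\tilde g\in(1\pm\delta/10)g$ and output $\alpha\tilde\tau\tilde g$, which lies in $(1\pm\delta)b$.

By Chernoff bounds, $\poly(1/\delta)\,L\log L$ queries in expectation make all the estimates accurate except with probability $\delta/2$. We stop and output $0$ if the cost exceeds $2/\delta$ times this bound. This gives a $\delta$-estimator for $\pi$.

The grouped oracle allows arbitrary conditioning of $\mu_{U_r}$, also after the groups $U_1,\dots,U_{r-1}$ have been fixed. So the procedure applies directly to each $\mu_{U_r}$. To estimate $\mu(x)$, apply it with parameter $\delta/(2R)$ to the successive conditional probabilities of $x_{U_1},\dots,x_{U_R}$. Return $0$ at the first zero output, and return the product of the outputs otherwise.

Declare $x$ light if one of its groups is light for the corresponding conditional distribution. These points have mass at most $\delta/2$, the failure probability is at most $\delta/2$, and the relative error is at most $\delta$. If $\mu(x)=0$, a successful run stops no later than the first zero conditional probability. \qed

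\subsection{Proof of Lemma~\ref{lem:mass}(b)}

Let $\pi$ be $\mu$ or one of its marginals, and write $b_i=\pi(x_i\mid x_{<i})$. Put $J=\lceil16n/\delta^3\rceil$. For each $i$ in turn, sample conditioned on $x_{<i}$ until the symbol $x_i$ has appeared $J$ times in coordinate $i$. Let $N_i$ be the number of draws. Output $\prod_i(J/N_i)$, but stop and output $0$ if the total number of draws exceeds $2Jn|\Sigma|/\delta^2$.

If $\pi(x)=0$, the output is $0$. Otherwise consider the procedure without the cutoff. The variable $X=\prod_i(b_iN_i/J)$ has mean $1$ and variance at most $(1+1/J)^n-1\le\delta^3/8$. By Chebyshev's inequality, $|X-1|\le\delta/2$ except with probability $\delta/2$. In that case the output $\pi(x)/X$ lies in $(1\pm\delta)\pi(x)$.

Call $x$ light if $\sum_i1/b_i>n|\Sigma|/\delta$. For $x\sim\pi$, this sum has expectation at most $n|\Sigma|$, so the light points have mass at most $\delta$. If $x$ is not light, the expected number of draws is at most $Jn|\Sigma|/\delta$, and the cutoff is exceeded with probability at most $\delta/2$. \qed

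\end{document}
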